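\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PSL}{\operatorname{L}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\JJJ}{{\mathcal J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\BI}{\tilde{\mathfrak{A}}_5}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\dd}{\mathfrak{d}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
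\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}


\begin{document}

\title[Non-solvable automorphism groups]{Del Pezzo surfaces with non-solvable automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a \emph{del Pezzo surface} we mean a normal complex projective
surface $X$ such that $-K_X$ is an ample $\QQ$-Cartier divisor. No
other condition is imposed on the singularities. A \emph{$G$-surface}
is a normal projective surface with a faithful action of a group $G$.
We do not distinguish actions that differ by an automorphism of $G$.

Belousov \cite{Bel} studied log terminal del Pezzo $G$-surfaces, where
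$G$ is a finite non-abelian simple group. By \cite{DI}, such a group
is the icosahedral group $\AAA_5$, the Klein group $\PSL_2(7)$, or the
Valentiner group $\AAA_6$. He found all such surfaces for the last two
groups. For $\AAA_5$ he found those whose invariant Picard number
$\rho(X)^G$ equals $1$.

We remove both the assumption on $\rho(X)^G$ and the assumption on the
singularities. We also allow $G$ to be any non-trivial finite
\emph{perfect} group, for instance the binary icosahedral group
$\BI\subset\SL_2(\CC)$. This gives a description of all del Pezzo
surfaces whose automorphism group is not solvable. The answer consists
of the following examples.

\begin{example}[see \cite{DI}]
\label{ExSpor}
Let $S_5$ be the smooth del Pezzo surface of degree $5$, let $S_3$ be
the Clebsch cubic, and let $S_2$ be the double plane branched along
the Klein quartic. We call the following seven $G$-surfaces
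\emph{sporadic}:
\begin{itemize}
\item $\PP^2$ with $G=\AAA_6$;
\item $\PP^2$ and $S_2$ with $G=\PSL_2(7)$;
\item $S_3$ and $S_5$ with $G=\AAA_5$;
\item $\PP^1\times\PP^1$ with $G=\AAA_5\times\AAA_5$;
\item $\PP^1\times\PP^1$ with the \emph{twisted diagonal} action of
$G=\AAA_5$, where the actions on the factors differ by an outer
automorphism.
\end{itemize}
\end{example}

\begin{example}
\label{ExStd}
A \emph{standard pair} $(S,C)$ is one of the following smooth
$G$-surfaces with an invariant curve $C\simeq\PP^1$. We put $s=C^2$.
\begin{enumerate}
\item[(a)] $S=\PP^2$, $G=\AAA_5$, and $C$ is the invariant conic. Here
$s=4$.
\item[(b)] $S=\PP^1\times\PP^1$, $G=\AAA_5$ acts diagonally, and $C$ is
the diagonal. Here $s=2$.
\item[(c)] $S$ is the minimal resolution of $\PP(1,1,s)$ with
coordinates $x,y,z$, where $s\ge1$, and $C=\{z=0\}$. The group $G$ is
the image of $\BI$ acting on $x,y$. So $G=\AAA_5$ for even $s$ and
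$G=\BI$ for odd $s$.
\end{enumerate}
Let $\dd=\sum d_p\,p$ be any effective invariant divisor on $C$,
possibly zero, and let $k=\deg\dd$. For each $p$ perform $d_p$
successive blowups, always at the point over $p$ of the proper
transform of $C$. Denote the result by $S[\dd]$. Now contract all
curves with self-intersection number at most $-2$. In the cases (a),
(b), (c) we obtain del Pezzo surfaces $V_\dd$, $Q_\dd$, $W_{s,\dd}$,
respectively (see Lemma \ref{exist}). They have a singular point of
type $A_{d_p-1}$ for each $p$ with $d_p\ge2$, a point of type
$\frac1{k-s}(1,1)$ if $k\ge s+2$, and, in the case (c) with $s\ge2$, a
point of type $\frac1s(1,1)$.
\end{example}

For a birational morphism $h:Y\to S$ of smooth surfaces we write
$K_Y=h^*K_S+\sum a(E)E$, where $a(E)=0$ if $E$ is not exceptional. For
a divisor $D$ on $S$ we denote by $\ord_E(D)$ the coefficient of $E$
in $h^*D$.

\begin{example}
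\label{ExI}
A smooth $G$-surface $Y$ is \emph{of type} I if there are a standard
pair $(S,C)$ and an equivariant birational morphism $h:Y\to S$ such
that
\begin{equation}
\label{condI}
a(E)<\Bigl(1+\frac2s\Bigr)\ord_E(C)
\quad\text{for every $h$-exceptional curve $E$.}
\end{equation}
In other words, we start with the divisor $\Delta=(1+\frac2s)C$. We
blow up an orbit at whose points $\Delta$ has multiplicity $m>1$, add
the exceptional curves with coefficient $m-1$ to the proper transform
of $\Delta$, and repeat this finitely many times.
\end{example}

\begin{example}
\label{ExII}
Let $S$ be a $G$-surface with an equivariant structure of a
$\PP^1$-bundle over a smooth curve $B$ of genus $g$, and let $C$ be an
invariant section with $C^2=-n$. Let $h:Y\to S$ be a sequence of
blowups of orbits which is an isomorphism near $C$. For $b\in B$ let
$F_b\subset S$ be the fiber and put $\ell_b=\max a(E)/\ord_E(F_b)$,
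where $E$ runs over the components of $h^*F_b$. We say that $Y$ is
\emph{of type} II if
\begin{equation}
\label{condII}
\sum_{b\in B}\ell_b<n+2-2g.
\end{equation}
\end{example}

Our first theorem completes the list of \cite{Bel} in every invariant
Picard number.

\begin{theorem}
\label{MainLC}
Let $G$ be a non-trivial finite perfect group. The del Pezzo
$G$-surfaces with log canonical singularities are exactly the
following:
\begin{enumerate}
\item the sporadic surfaces of Example \ref{ExSpor};
\item $\PP^1\times\PP^1$ with $G=\AAA_5$ acting on one factor, and the
Hirzebruch surface $\FF_1$ with $G=\BI$;
\item the surfaces $V_\dd$, $Q_\dd$ and $W_{s,\dd}$ of Example
\ref{ExStd}.
\end{enumerate}
All of them are log terminal.
\end{theorem}

Suppose that the support of $\dd$ consists of $r\ge1$ orbits. Then
$\rho(V_\dd)^G=r$ and $\rho(Q_\dd)^G=r+1$, while $\rho(W_{s,\dd})^G$
equals $r$ if $k\ge s+2$ and $r+1$ otherwise. Thus every invariant
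Picard number occurs. For $G=\AAA_5$ and $\rho(X)^G=1$ we recover the
list of \cite{Bel}, which is not used in the proof.

The second theorem allows arbitrary singularities. Let $Y$ be a smooth
surface such that $-K_Y$ is big, and let $-K_Y=P+N$ be the Zariski
decomposition. The \emph{anticanonical model} of $Y$ is obtained by
contracting all curves orthogonal to $P$.

\begin{theorem}
\label{MainAll}
Let $G$ be a non-trivial finite perfect group.
\begin{enumerate}
\item A smooth $G$-surface $Y$ has big anticanonical divisor if and
only if it is sporadic, of type {\rm I}, or of type {\rm II}.
\item The del Pezzo $G$-surfaces are exactly the anticanonical models
of these surfaces $Y$, where for type {\rm II} with $g>0$ one requires
in addition that $P|_C\sim_\QQ0$.
\item If a del Pezzo $G$-surface is not log canonical, then its minimal
resolution has exactly one presentation as a surface of type {\rm I}
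or {\rm II}.
\end{enumerate}
In particular, a rational del Pezzo surface with arbitrary
singularities that admits a faithful action of $\PSL_2(7)$ or $\AAA_6$
is $\PP^2$ or $S_2$.
\end{theorem}

\begin{corollary}
\label{CorAut}
A del Pezzo surface $X$ has non-solvable automorphism group if and only
if it occurs in Theorem \ref{MainAll} for some $G$. If $X$ is log
canonical, then $\Aut(X)$ is finite and non-solvable if and only if $X$
is $S_2$, $S_3$, $S_5$, or one of $V_\dd$, $Q_\dd$ with $\dd\ne0$. For
$\dd\neq0$ we have
\[
\Aut(V_\dd)\simeq\AAA_5,\qquad\Aut(Q_\dd)\simeq\AAA_5\times\ZZ/2\ZZ.
\]
\end{corollary}

The closest earlier result is \cite{Bel}, which contains the
constructions of $V_\dd$ and $W_{2n,\dd}$ for a single orbit. The
smooth case is classical (see \cite{DI}), and Du Val del Pezzo surfaces
with infinite automorphism groups are classified in \cite{CP}. We rely
on the theory of rational surfaces with big anticanonical divisor
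\cite{Sa}, \cite{TVV}. Special cases of Example \ref{ExII}, without a
group, appear in \cite[\S3]{TVV}. Irrational del Pezzo surfaces and
their distinguished section were studied in \cite{Ba}, \cite{Fs},
\cite{Ch1}, \cite{Sch}; that part of our argument makes no essential
use of the group and is close to those papers. The idea of bounding the
lengths of orbits by Nadel vanishing comes from Cheltsov's computations
of equivariant log canonical thresholds \cite{Ch2}, \cite{Ch3}.

\section{Preliminaries}

\begin{notation}
From now on $G$ is a non-trivial finite perfect group. We use the
following notation and terms:
\begin{itemize}
\item $\FF_e$: the Hirzebruch surface, with a section $\Sigma$ such that
$\Sigma^2=-e$.
\item $F$: a general fiber of the fibration under consideration.
\item $(-n)$-curve: a smooth rational curve with self-intersection
number $-n$.
\item $\equiv$: numerical equivalence.
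\item $\JJJ(D)$: the multiplier ideal of an effective $\QQ$-divisor $D$.
\end{itemize}
\end{notation}

We use Nadel vanishing in the following form \cite[\S9.4]{Laz}. Let $L$
be a divisor on a smooth projective surface and let $D$ be an effective
$\QQ$-divisor such that $L-D$ is nef and big. Then
$H^i(\OOO(K+L)\otimes\JJJ(D))=0$ for $i>0$.

Since $\SSS_4$ is solvable, $G$ has no proper subgroup of index at most
$4$. The next lemma will often be used without reference.

\begin{lemma}
\label{orbits}
\begin{enumerate}
\item Let $C$ be an invariant irreducible curve on a $G$-surface. Then
$G$ acts non-trivially on $C$, and $C$ is not an elliptic curve.
\item If $G$ acts non-trivially on $\PP^1$, then every orbit has at
least $12$ points.
\item On a smooth $G$-surface every orbit has at least $6$ points if
$G=\AAA_5$, and more than $10$ points if $G=\PSL_2(7)$ or $\AAA_6$.
\end{enumerate}
\end{lemma}

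\begin{proof}
The stabilizer of a smooth point acts faithfully on the tangent plane.
If $G$ acted trivially on $C$, then the tangent plane at a general
point of $C$ would be a sum of two characters, and $G$ would be
abelian. The automorphism group of a curve of genus one is solvable.
This proves (1). In (2) the image of $G$ is $\AAA_5$, whose orbits have
lengths $12$, $20$, $30$, $60$. In (3) the stabilizer of a point in a
shorter orbit would contain $\AAA_4$, or the Frobenius group of order
$21$, or the subgroup of order $36$ in $\AAA_6$. None of these has a
faithful two-dimensional representation.
\end{proof}

\begin{remark}
\label{classical}
We recall some classical facts (see \cite[\S\S4, 6]{DI}, and also
\cite{Ch3}, \cite{Pr}).

The smooth del Pezzo $G$-surfaces are the sporadic ones, $\PP^2$ with
$G=\AAA_5$ or $\BI$, the surface $\FF_1$ with $G=\BI$, and
$\PP^1\times\PP^1$ with $\AAA_5$ acting diagonally or on one factor.
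Among them $\rho^G=1$ holds exactly for $\PP^2$, $S_5$ and $S_2$.

For $G=\BI$, $\AAA_5$, $\PSL_2(7)$ there is exactly one reduced
invariant plane curve of degree at most $5$. It is a line, a smooth
conic, and the Klein quartic, respectively. For $\AAA_6$ there is none.
The group $\AAA_5$ has a unique orbit of length $6$ on $\PP^2$, and its
blowup is $S_3$. The representation of $G$ on $H^0(-K)$ is irreducible
for $S_2$ and $S_3$. For $S_5$ it is a sum of two irreducible
three-dimensional representations.

For $e\ge1$ we have $\Aut(\FF_e)\simeq\CC^{e+1}\rtimes(\GL_2(\CC)/\mu_e)$.
Hence every faithful action of $G$ on $\FF_e$ is conjugate to the one
induced by the action of $\BI$ on $\PP(1,1,e)$ in Example \ref{ExStd}.
An invariant section disjoint from $\Sigma$ is given by $z=f(x,y)$ with
$f$ invariant, so it becomes $\{z=0\}$ after an equivariant change of
coordinates. We call this action on $\FF_e$ \emph{split}. We use the
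same word for the action on one factor of $\FF_0$, taking this factor as
the base. For a split action there are disjoint invariant sections
$\Sigma$ and $\Sigma_\infty$ with $\Sigma_\infty^2=-\Sigma^2=e$.
\end{remark}

\begin{theorem}[{\cite[\S2]{TVV}, see also \cite{Sa}}]
\label{big}
Let $Y$ be a smooth rational surface such that $-K_Y$ is big. Then the
cone of effective divisors of $Y$ is finitely generated, and every nef
$\QQ$-divisor is semiample. A nef and big $\QQ$-divisor defines a
contraction onto a projective surface with rational singularities.
\end{theorem}

Whenever $-K_Y$ is big, we write $-K_Y=P+N$ for its Zariski
decomposition and $\pi:Y\to X$ for the contraction onto the
anticanonical model. In general $X$ is a normal compact complex surface.
If $Y$ is rational, then by Theorem \ref{big} it is a del Pezzo surface
with rational singularities, and $\pi^*K_X=K_Y+N$. Conversely, let
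$\pi:Y\to X$ be the minimal resolution of any del Pezzo surface. Then
$\pi^*K_X-K_Y$ is effective, so $-K_Y$ is big, $P=-\pi^*K_X$, and $X$
is the anticanonical model of $Y$. Both constructions are equivariant.

\begin{lemma}
\label{curve}
Let $Y$ be a smooth $G$-surface such that $-K_Y$ is big.
\begin{enumerate}
\item If $Y$ is rational and $\lfloor N\rfloor\ne0$, then
$\lfloor N\rfloor$ has an invariant component $C\simeq\PP^1$.
\item If $Y$ is irrational, then $\lfloor N\rfloor$ has an invariant
component $C$ which is a section of the ruling $f:Y\to B$.
\end{enumerate}
In both cases $-(K_Y+C)$ is big.
\end{lemma}

\begin{proof}
Put $Z=\lfloor N\rfloor$. By Nadel vanishing $H^i(\JJJ(N))=0$ for
$i>0$. The quotient $\OOO_Y(-Z)/\JJJ(N)$ has finite support, so
$H^i(\OOO_Y(-Z))=0$ for $i>0$. Hence $Z$ is connected or empty, and
$H^1(\OOO_Z)\simeq H^1(\OOO_Y)$.

In the case (1) it follows that $\Supp Z$ is a tree of smooth rational
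curves. A group acting on a finite tree preserves a vertex or an edge.
Since $G$ has no subgroup of index two, it fixes a vertex.

In the case (2) we have $H^1(\OOO_Z)\ne0$. Since $R^1f_*\OOO_Y=0$, the
divisor $Z$ has a horizontal component $C$. As
$N\cdot F=2-P\cdot F<2$, this component is unique and is a section.

Finally, $-(K_Y+C)=P+(N-C)$ and $N\ge C$.
\end{proof}

The following is a form of adjunction (cf. \cite[Lemma 4.1]{Bel}).

\begin{lemma}
\label{adj}
Let $T$ be a projective surface with rational singularities, let
$\nu:S\to T$ be its minimal resolution, and let $C_T\subset T$ be an
irreducible curve with $(K_T+C_T)\cdot C_T<0$. Then its proper transform
$C_S$ is a smooth rational curve which meets the exceptional locus in
at most three points.
\end{lemma}

\begin{proof}
Write $\nu^*(K_T+C_T)=K_S+C_S+\sum r_iD_i$. Since $K_S+C_S$ is
$\nu$-nef, all $r_i$ are non-negative. If a $(-m)$-curve $D_i$ meets
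$C_S$, then intersecting with $D_i$ gives $mr_i\ge m-1$, so
$r_i\ge\frac12$. It remains to use the inequality
$2p_a(C_S)-2+\sum r_iD_i\cdot C_S<0$.
\end{proof}

\begin{lemma}
\label{ranktwo}
Let $Y$ be a smooth rational $G$-surface such that $-K_Y$ is big,
$\rho(Y)^G=2$ and $K_Y^2<0$. Then the curves orthogonal to $P$ form one
orbit $\Gamma=\Gamma_1+\dots+\Gamma_r$ of smooth rational curves. We
have $K_Y\cdot\Gamma>0$ and $N=\alpha\Gamma$ with $\alpha\ge\frac13$. If
$\alpha<1$, then $-K_Y^2<2r\alpha^2/(1-\alpha)$.
\end{lemma}

\begin{proof}
Since $K_Y^2<0$, we have $N\neq0$. The curves orthogonal to $P$ are
smooth and rational by Theorem \ref{big}. They are linearly independent,
and the invariant part of $P^\perp$ is one-dimensional. So they form
one orbit, and $N=\alpha\Gamma$ with $\alpha>0$. Put
$m=-\Gamma\cdot\Gamma_1>0$. Then $\alpha m=K_Y\cdot\Gamma_1$ is a
positive integer, and
\[
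(1-\alpha)m=-(K_Y+\Gamma)\cdot\Gamma_1\le2.
\]
Hence $1-\alpha\le2\alpha$. The last assertion follows from
$-K_Y^2<-N^2=r\alpha^2m$.
\end{proof}

\begin{proposition}
\label{minimal}
Let $Y$ be a smooth rational $G$-surface such that $-K_Y$ is big. Then
there is an equivariant birational morphism from $Y$ onto $\PP^2$,
$S_5$, $S_2$ or $\FF_e$. In particular, $G$ is one of $\PSL_2(7)$,
$\AAA_6$, $\AAA_5$, $\BI$, $\AAA_5\times\AAA_5$.
\end{proposition}

\begin{proof}
Birational contractions preserve the bigness of $-K$. By the
equivariant minimal model program and Remark \ref{classical}, it is
enough to show that a conic bundle $Y\to\PP^1$ with $\rho(Y)^G=2$ and
$-K_Y$ big has no singular fibers.

Suppose that there is a singular fiber. Its components are interchanged
by an element of $G$. Hence there is no invariant section. Moreover, $G$
acts non-trivially on the base, because it has no subgroup of index two.
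So there are at least $12$ singular fibers, and $K_Y^2\le-4$.

Apply Lemma \ref{ranktwo}. Invariant vertical divisors have square zero,
so $\Gamma$ is horizontal. From $\alpha\Gamma\cdot F=2-P\cdot F<2$ we
get $\Gamma\cdot F\le5$. Thus $r=1$ or $r=5$. If $r=1$, then by the
Hurwitz formula the cover $\Gamma\to\PP^1$ has at most $8$ branch
points. They form an invariant set, which is therefore empty. So
$\Gamma$ is an invariant section, a contradiction. If $r=5$, then
$\alpha<\frac25$ and
\[
4\le-K_Y^2<\frac{10\alpha^2}{1-\alpha}<\frac83,
\]
which is absurd.
\end{proof}

\section{The Klein and Valentiner groups}

\begin{notation}
\label{notS}
In this section and the next one, $h:Y\to S$ is an equivariant
birational morphism of smooth rational $G$-surfaces such that $-K_Y$ is
big and $-K_S$ is nef. We denote by $\Lambda\subset S$ the finite set
over which $h$ is not an isomorphism. A reduced invariant curve
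$\Gamma\subset S$ is called \emph{small} if $-2K_S-\Gamma$ is big.
\end{notation}

The following lemma holds for every $G$.

\begin{lemma}
\label{Nadel}
\begin{enumerate}
\item At most $K_S^2+1$ points of $\Lambda$ lie outside the union of the
small curves.
\item Suppose that there is only one small curve $\Gamma$, that it is
smooth, and that $\Gamma\equiv-\mu K_S$ with $\mu\ge1$. Then
$|\Lambda|\le K_S^2+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a small rational $\varepsilon>0$ the divisor
$-K_Y+\varepsilon h^*K_S$ is big. So it is numerically equivalent to an
effective $\QQ$-divisor $D_Y$ whose support contains all $h$-exceptional
curves. After averaging, $D_Y$ is invariant. Put $D=h_*D_Y$. Then
$h^*D=D_Y+\sum a(E)E$. Hence
\begin{equation}
\label{eqD}
D\equiv-\lambda K_S\ \text{ with }\lambda<1,\qquad
\mult_pD>1\ \text{ for all }p\in\Lambda.
\end{equation}
The subscheme $Z$ defined by $\JJJ(2D)$ contains $\Lambda$. Its
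one-dimensional part is supported on $\Supp\lfloor2D\rfloor$, which is
either empty or a small curve. By Nadel vanishing with $L=-2K_S$, the
restriction map
\[
H^0(S,\OOO_S(-K_S))\longrightarrow H^0(Z,\OOO_Z(-K_S))
\]
is surjective. So $Z$ has at most $h^0(-K_S)=K_S^2+1$ isolated points.
This proves (1).

For (2), note that $G$ is transitive on the components of $\Gamma$,
since an invariant subcurve of a small curve is small. Write
$D=c\Gamma+D'$, where $D'\ge0$ contains no component of $\Gamma$. Then
$c\mu\le\lambda<1$. The divisor $D''=D'/(1-c\mu)$ again satisfies
\eqref{eqD}, because
\[
\mult_pD''>\frac{1-c}{1-c\mu}\ge1\quad\text{for }p\in\Lambda.
\]
Now $\lfloor2D''\rfloor=0$, and we repeat the argument with $D''$.
\end{proof}

\begin{proposition}
\label{KV}
Let $G=\PSL_2(7)$ or $\AAA_6$. Then every smooth rational $G$-surface
$Y$ with big anticanonical divisor is sporadic.
\end{proposition}

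\begin{proof}
By Proposition \ref{minimal} there is a morphism $h:Y\to S$ with
$S=\PP^2$ or $S_2$. On $\PP^2$ there is no small curve for $\AAA_6$.
For $\PSL_2(7)$ the only one is the Klein quartic, which is smooth and
has $\mu=\frac43$. On $S_2$ we have $\Pic(S_2)^G=\ZZ K_{S_2}$, so a small
curve would be an invariant member of $|-K_{S_2}|$, and there is none.
In all cases Lemma \ref{Nadel} gives $|\Lambda|\le10$. By Lemma
\ref{orbits} the set $\Lambda$ is empty.
\end{proof}

\section{The icosahedral groups}

Here $G$ is $\AAA_5$, $\BI$ or $\AAA_5\times\AAA_5$, and we keep
Notation \ref{notS}. We first improve the bound of Lemma \ref{Nadel} by
one.

\begin{lemma}
\label{Nadel2}
Suppose that $\rho(S)^G=1$. Then an orbit in $\Lambda$ that lies on no
small curve has at most $K_S^2$ points.
\end{lemma}

\begin{proof}
Put $d=K_S^2$. By Lemma \ref{Nadel} we only have to exclude an orbit of
length $d+1$. We may assume that $h$ is the blowup of this orbit, with
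exceptional divisor $E=\sum E_i$. Then $K_Y^2=-1$ and $\rho(Y)^G=2$. Let
$N=\alpha\Gamma$ be as in Lemma \ref{ranktwo}. Since
$K_Y\cdot\Gamma>0$, we have $\Gamma\ne E$.

Write $\Gamma\equiv-c\,h^*K_S-mE$, where $m=\Gamma\cdot E_1$ is a
non-negative integer. As $\Gamma^2<0$, we have $m>0$. So $h(\Gamma)$
contains the orbit and is not small, that is, $c\ge2$. Further,
$0<P\cdot E_1=1-\alpha m$ and $\alpha\ge\frac13$, so $m\le2$. Therefore
$K_Y\cdot\Gamma=m(d+1)-cd\le m$, and
\[
P^2=K_Y^2+K_Y\cdot N\le-1+\alpha m<0,
\]
a contradiction.
\end{proof}

\begin{lemma}
\label{rigid}
If $S$ is sporadic, then $h$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $S=S_5$. Since $\Pic(S)^G=\ZZ K_S$ and $|-K_S|$ has no invariant
member, there are no small curves. By Lemma \ref{Nadel2} an orbit in
$\Lambda$ has at most $5$ points. So $\Lambda=\emptyset$.

Let $S=S_3\subset\PP^3$. The group $\Pic(S)^G$ is generated by the
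pull-back of a line in $\PP^2$ and the sum of the six exceptional
curves. Hence the degree of an invariant curve is divisible by $3$. A
small curve $\Gamma$ has degree less than $6$, so it has degree $3$. Its
components are invariant, since there are at most three of them. Thus
$\Gamma$ is irreducible. There is no invariant plane, so $\Gamma$ is a
twisted cubic. Then $\OOO_S(-K_S)|_\Gamma\simeq\OOO_{\PP^1}(3)$ is
$\AAA_5$-linearized. This is impossible, because the center of $\BI$
acts non-trivially in the unique $\BI$-linearization of this bundle. So
there are no small curves, $|\Lambda|\le4$, and $\Lambda=\emptyset$.

Let $S=\PP^1\times\PP^1$. Passing to a subgroup, we may assume that the
action is twisted diagonal. All orbits have at least $12$ points. A
small curve has bidegree $(i,j)$ with $i,j\le3$. Its equation is an
invariant vector in $\Sym^iU\otimes\Sym^jU'$, where $U$ and $U'$ are the
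two irreducible two-dimensional representations of $\BI$. These
symmetric powers are irreducible and self-dual, and
$\Sym^iU\not\simeq\Sym^iU'$ for $i=1,2$. So there is at most one small
curve, and it has bidegree $(3,3)$. A reduced curve of this bidegree has
at most $9$ singular points, so an invariant one is smooth. By Lemma
\ref{Nadel} we have $|\Lambda|\le9$, and $\Lambda=\emptyset$.
\end{proof}

\begin{lemma}
\label{centers}
\begin{enumerate}
\item Let $(S,C)$ be the standard pair {\rm(a)}. Then $\Lambda\subset C$
or $Y\simeq S_3$.
\item Let $(S,C)$ be the standard pair {\rm(b)}. Then $\Lambda\subset C$.
\item Let $S=\PP^2$ and $G=\BI$. Then $\Lambda$ lies in the union of the
invariant line and the fixed point.
\item Let $S=\FF_e$ with $e\le2$ and a split action. Then every point of
$\Lambda$ lies on an invariant section with self-intersection number at
most $2$.
\end{enumerate}
\end{lemma}

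\begin{proof}
(1) The only small curve is $C$. By Lemma \ref{Nadel2} an orbit in
$\Lambda\setminus C$ has at most $9$ points, hence exactly $6$. If there
is such an orbit, then $h$ factors through $S_3$, and $Y\simeq S_3$ by
Lemma \ref{rigid}.

(2) For $i,j\le3$ the space of invariants in $\Sym^iU\otimes\Sym^jU$ is
zero if $i\ne j$. If $i=j$, it is spanned by the $i$-th power of the
equation of $C$. So $C$ is the only small curve. All orbits have at
least $12$ points, and we apply Lemma \ref{Nadel}.

(3), (4) An $\BI$-invariant form in $x,y$ of degree less than $12$ is
constant. For $e=1,2$ the image of a small curve in $\PP(1,1,e)$, if it
is a curve, is given by an invariant polynomial of weighted degree less
than $2(e+2)\le8$. Such a polynomial is a multiple of a power of $z$.
So small curves lie in $\{z=0\}$ in the case (3), and in
$\Sigma\cup\Sigma_\infty$ in the case (4) with $e>0$. For $e=0$ the
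equation of a small curve has degree at most $3$ in $x,y$, so it does
not depend on them. Hence the curve is a union of invariant sections
with self-intersection number $0$. Apart from the fixed point in (3),
all orbits have at least $12$ points. Again we apply Lemma \ref{Nadel}.
\end{proof}

\begin{proposition}
\label{three}
Let $G$ be any non-trivial finite perfect group, and let $Y$ be a smooth
rational $G$-surface such that $-K_Y$ is big. Then at least one of the
following holds:
\begin{enumerate}
\item[(A)] $Y$ is a smooth del Pezzo surface or $Y\simeq\FF_2$;
\item[(B)] there are a standard pair $(S,C)$ with $s\le4$ and an
equivariant birational morphism $Y\to S$ with
$\emptyset\ne\Lambda\subset C$;
\item[(C)] there is an equivariant $\PP^1$-fibration $Y\to\PP^1$ with an
invariant section whose self-intersection number is at most $-3$.
\end{enumerate}
\end{proposition}

\begin{proof}
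Take $h:Y\to S$ as in Proposition \ref{minimal}. If $S=\PP^2$ and $h$
blows up a fixed point, replace $S$ by $\FF_1$. If $S=\FF_e$ with
$e\ge3$, then (C) holds. Otherwise $-K_S$ is nef, and either (A) holds
or $\Lambda\neq\emptyset$. In the latter case $S$ is not sporadic by
Proposition \ref{KV} and Lemma \ref{rigid}. So Lemma \ref{centers}
applies. Its cases (1)--(3) give (A) or (B). Its case (4) gives an
invariant section on $Y$ with self-intersection number at most $2-12$.
\end{proof}

\section{Log canonical singularities}

In this section we prove Theorem \ref{MainLC}. We begin with existence.
For a standard pair we have
\begin{equation}
\label{eqK}
-K_S\equiv\Bigl(1+\frac2s\Bigr)C+R,
\end{equation}
where $R=(1-\frac2s)\Sigma$ in the case (c) with $s\ge2$, and $R=0$
otherwise.

\begin{lemma}
\label{exist}
The surfaces $V_\dd$, $Q_\dd$, $W_{s,\dd}$ are del Pezzo surfaces with
the singularities stated in Example \ref{ExStd}. Their minimal
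resolutions are the surfaces $S[\dd]$, which are of type {\rm I}.
\end{lemma}

\begin{proof}
Let $h:Y=S[\dd]\to S$ be the natural morphism, and let $C_Y$ be the
proper transform of $C$. Then $C_Y^2=s-k$. Over a point $p\in\Supp\dd$
lies a chain formed by a $(-1)$-curve meeting $C_Y$ and by $d_p-1$
further $(-2)$-curves. For each of these curves $a(E)=\ord_E(C)$. This
gives \eqref{condI}, and by \eqref{eqK} it also gives
\begin{equation}
\label{eqKY}
-K_Y\equiv C_Y+\frac2s\,h^*C+h^*R.
\end{equation}
Put $\alpha=1-\frac2{k-s}$ if $k\ge s+2$, and $\alpha=0$ otherwise.
Consider the divisor $P'=(1-\alpha)C_Y+\frac2sh^*C$. The number
$P'\cdot C_Y=(1-\alpha)(s-k)+2$ is zero if $k\ge s+2$, and positive
otherwise. So $P'$ is nef and big. A curve other than $C_Y$ is
orthogonal to $P'$ if and only if it is disjoint from $C_Y$ and
orthogonal to $h^*C$. These are the $(-2)$-curves of the chains and, in
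the case (c) with $s\ge2$, the curve $\Sigma$. Hence
$-K_Y\equiv P'+(\alpha C_Y+h^*R)$ is the Zariski decomposition. Every
curve not orthogonal to $P'$ is $K_Y$-negative, so its self-intersection
number is at least $-1$. Thus the surface of Example \ref{ExStd} is the
anticanonical model of $Y$, and the assertions follow.
\end{proof}

For the rest of the section $X$ is a log canonical del Pezzo
$G$-surface and $\pi:Y\to X$ is its minimal resolution. If a curve $E$
with $E^2<0$ is not $\pi$-exceptional, then
$K_Y\cdot E=-P\cdot E-N\cdot E<0$. So $E$ is a $(-1)$-curve and
$N\cdot E<1$.

\begin{lemma}
\label{isolated}
The surface $Y$ is rational. Let $C\subset Y$ be an invariant
$(-n)$-curve with $n\ge2$. Then its coefficient in $N$ is $1-\frac2n$,
and every other negative curve meeting $C$ is a $(-1)$-curve.
\end{lemma}

\begin{proof}
By the classification of log canonical singularities
\cite[Theorem 4.7]{KM}, a $\pi$-exceptional curve has arithmetic genus
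at most one and meets the other exceptional curves in at most four
points. If $Y$ were irrational, Lemma \ref{curve} would therefore give
an invariant elliptic curve, contrary to Lemma \ref{orbits}.

The curve $C$ is exceptional, and all orbits on it have at least $12$
points. So $C$ meets no other exceptional curve. Both assertions about
$C$ follow.
\end{proof}

\begin{lemma}
\label{chain}
Let $C\subset Y$ be an invariant $(-n)$-curve with $n\ge2$. Let
$E_0,\dots,E_j$, where $j\ge1$, be a chain of smooth rational curves
different from $C$. Suppose that $E_0$ meets $C$ and that
\[
E_0^2=-1,\qquad E_1^2=\dots=E_{j-1}^2=-2,\qquad E_j^2\le-3.
\]
Then $n<4j+2$.
\end{lemma}

\begin{proof}
Let $\gamma_i\in[0,1]$ be the coefficient of $E_i$ in $N$. Then
$\gamma_0=0$. The equalities $(K_Y+N)\cdot E_i=0$ for $1\le i\le j$ give
\[
\gamma_{i+1}-\gamma_i\le\gamma_i-\gamma_{i-1}\quad(1\le i<j),\qquad
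3\gamma_j\ge1+\gamma_{j-1}.
\]
So all the differences $\gamma_i-\gamma_{i-1}$ are at most $\gamma_1$,
and
\[
1\le2\gamma_j+(\gamma_j-\gamma_{j-1})\le(2j+1)\gamma_1.
\]
On the other hand, $1>N\cdot E_0\ge1-\frac2n+\gamma_1$. Hence
$\frac1{2j+1}<\frac2n$.
\end{proof}

\begin{lemma}
\label{caseB}
In the case {\rm(B)} of Proposition \ref{three} we have $Y\simeq S[\dd]$
for some $\dd$.
\end{lemma}

\begin{proof}
Let $\dd$ be the largest divisor on $C$ such that $Y\to S$ factors
through $S[\dd]$. It is invariant and non-zero, and $Y\to S[\dd]$ is an
isomorphism near the proper transform of $C$. This transform is a
$(-n)$-curve, where $n=\deg\dd-s\ge12d_p-4$ for every $p$. In
particular, $n\ge8$.

Suppose that $Y\to S[\dd]$ is not an isomorphism. Since
$\Lambda\subset C$, it blows up a point of the chain
$E_0,\dots,E_{d_p-1}$ lying over some $p\in\Supp\dd$. Here $E_0$ is the
$(-1)$-curve. Let $j$ be the least index such that a point of $E_j$ is
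blown up. By Lemma \ref{isolated} we have $j\ge1$. Lemma \ref{chain},
applied to the proper transforms of $E_0,\dots,E_j$, gives
\[
12d_p-4\le n<4j+2\le4d_p-2.
\]
This is impossible for $d_p\ge1$.
\end{proof}

\begin{lemma}
\label{caseC}
In the case {\rm(C)} of Proposition \ref{three} we have $Y\simeq S[\dd]$
for some standard pair and some $\dd$.
\end{lemma}

\begin{proof}
There are only finitely many curves on $Y$ with self-intersection number
less than $-1$. Choose an invariant section $C$ such that $C^2=-n$ is
minimal. Then $n\ge3$. Note that $G$ acts non-trivially on the base.

Consider a singular fiber, lying over a point $b$. Its component $E_0$
that meets $C$ has multiplicity one, and it is a $(-1)$-curve by Lemma
\ref{isolated}. Since $F\cdot E_0=0$, it meets exactly one other
component $E_1$, which has multiplicity one. If $E_1^2=-2$, then in the
same way $E_1$ meets exactly one further component $E_2$, again of
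multiplicity one. Continuing, we obtain a chain $E_0,\dots,E_{d_b}$ of
components of multiplicity one, where $d_b\ge1$, the inner curves are
$(-2)$-curves, and $E_{d_b}^2\ne-2$. If $E_{d_b}^2=-1$, then this chain
is the whole fiber.

In each singular fiber contract all components except $E_{d_b}$. Since
$E_{d_b}$ has multiplicity one, we get a morphism $Y\to\FF_e$, which is
clearly equivariant. The image $C'$ of $C$ has self-intersection number
$k-n$, where $k=\sum d_b$. If the action on $\FF_e$ is not split, then
$e=0$ and $G$ acts non-trivially on both factors. Then (B) holds by
Lemmas \ref{rigid} and \ref{centers}(2), and Lemma \ref{caseB} applies.
So we may assume that the action is split.

We claim that there is an invariant section $M'\subset\FF_e$ disjoint
from $C'$. If $C'=\Sigma$, take $M'=\Sigma_\infty$. Otherwise put
$m=C'\cdot\Sigma\ge0$ and $\alpha=1-\frac2n\ge\frac13$. The divisor
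$-K_Y-\alpha C=P+(N-\alpha C)$ is big, and so is its image on $\FF_e$.
By the choice of $C$ we have $e\le n$. Hence
\[
0<(-K_{\FF_e}-\alpha C')\cdot\Sigma_\infty
=2+\frac{2e}n-\alpha m\le4-\frac m3.
\]
So the invariant set $C'\cap\Sigma$ has fewer than $12$ points. It is
therefore empty, and we take $M'=\Sigma$.

The proper transform $M\subset Y$ of $M'$ satisfies
$M^2\le(M')^2=n-k$. By the choice of $C$ we get $k\le2n$. If
$E_{d_b}^2\le-3$ for some $b$, then by Lemma \ref{chain}
\[
12d_b\le k\le2n<8d_b+4,
\]
which is impossible. So every singular fiber is a chain
$E_0,\dots,E_{d_b}$ with $(-1)$-curves at both ends. The section $M$ is
disjoint from $C$ and meets $E_{d_b}$. Now contract
$E_{d_b},\dots,E_1$, in this order, in each singular fiber. We obtain
$\FF_n$, which forms a standard pair (c) together with the image of $M$.
Thus $Y\simeq\FF_n[\dd]$, where $\dd=\sum d_b\,b$.
\end{proof}

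In the case (A) of Proposition \ref{three}, the surface $X$ is smooth or
$X\simeq W_{2,0}$. By Remark \ref{classical}, a smooth $X$ is either
listed in the items (1), (2) of Theorem \ref{MainLC}, or is one of
$V_0$, $Q_0$, $W_{1,0}$. Together with Lemmas \ref{exist},
\ref{isolated}, \ref{caseB} and \ref{caseC}, this proves Theorem
\ref{MainLC}.

\section{Arbitrary singularities}

In this section we prove Theorem \ref{MainAll} and Corollary
\ref{CorAut}. First we restate the condition \eqref{condII}.

\begin{construction}
\label{theta}
Let $Y$ be a smooth $G$-surface with an equivariant $\PP^1$-fibration
over a curve $B$ of genus $g$. Let $C$ be an invariant section with
$C^2=-n$. Contracting all components of fibers that do not meet $C$, we
get a morphism $h:Y\to S$ onto a $\PP^1$-bundle, as in Example
\ref{ExII}. Since $-K_S\equiv2h(C)+(n+2-2g)F$, we have
\begin{equation}
\label{eqtheta}
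-K_Y\equiv2C+\theta F+\Phi,
\end{equation}
where
\[
\theta=n+2-2g-\sum_b\ell_b,\qquad
\Phi=\sum_b\ell_b\,h^*F_b-\sum_Ea(E)E.
\]
By the definition of $\ell_b$, the vertical divisor $\Phi$ is effective
and its support contains no whole fiber. The condition \eqref{condII}
says that $\theta>0$.
\end{construction}

\begin{lemma}
\label{suff}
If $Y$ is of type {\rm I} or {\rm II}, then $-K_Y$ is big.
\end{lemma}

\begin{proof}
For type I, it follows from \eqref{condI} and \eqref{eqK} that
$-K_Y-\varepsilon h^*C$ is numerically equivalent to an effective
divisor for small $\varepsilon>0$. For type II, the effective divisor
$\varepsilon C+\theta F$ has positive square for small $\varepsilon>0$,
and we use \eqref{eqtheta}.
\end{proof}

In the remaining lemmas $Y$ is a smooth $G$-surface such that $-K_Y$ is
big, and $\pi:Y\to X$ is the contraction onto its anticanonical model.

\begin{lemma}
\label{klt}
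If $\lfloor N\rfloor=0$, then $X$ is log terminal, and $Y$ is sporadic,
of type {\rm I}, or of type {\rm II}.
\end{lemma}

\begin{proof}
By Lemma \ref{curve} the surface $Y$ is rational. So $X$ is a del Pezzo
surface with rational singularities, and its minimal resolution $Y_0$ is
a log resolution. Let $N_0$ be the image of $N$ on $Y_0$. Its
coefficients are less than $1$, so $X$ is log terminal.

By Theorem \ref{MainLC} and the proof of Lemma \ref{exist}, the support
of $N_0$ is smooth. Hence $\mult_pN_0<1$ at every point $p$. The divisor
$K_Y+N$ is the pull-back of $K_{Y_0}+N_0$, and a blowup of $p$ would
give $N$ a negative coefficient (cf. \cite{Sa}, \cite{HP}). So $Y=Y_0$.
Finally, $S[\dd]$ is of type I, and $\FF_0$ and $\FF_1$ with split
actions are of type II.
\end{proof}

\begin{lemma}
\label{nonklt}
If $Y$ is rational and $\lfloor N\rfloor\ne0$, then $Y$ is of type
{\rm I} or {\rm II}.
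\end{lemma}

\begin{proof}
Let $C$ be the curve given by Lemma \ref{curve}. Let $t$ be the largest
number such that $-K_Y-tC$ is pseudo-effective. Then $t>1$, and $t$ is
rational by Theorem \ref{big}. Let $-K_Y-tC=P'+N'$ be the Zariski
decomposition. The class of $P'$ and the divisor $N'$ are invariant, and
$P'$ is not big. There are two cases.

\smallskip
\emph{Case 1: $P'\not\equiv0$.} By Theorem \ref{big} the divisor $P'$
defines an equivariant fibration $Y\to\PP^1$. We have
$P'\equiv\theta'F$ with $\theta'>0$, and $N'$ is vertical. Since $-K_Y$
is big, $-K_Y\cdot F>0$. So $F\simeq\PP^1$ and $t\,C\cdot F=2$. As
$t>1$, the curve $C$ is a section and $t=2$.

By \eqref{eqtheta} we have $N'-\Phi\equiv(\theta-\theta')F$. By
Zariski's lemma $N'-\Phi$ is a linear combination of whole fibers. Its
coefficients are non-negative, because $\Supp\Phi$ contains no whole
fiber. Hence $\theta\ge\theta'>0$, and $Y$ is of type II.

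\smallskip
\emph{Case 2: $P'\equiv0$.} For a small rational $\varepsilon>0$ the
divisor $N'+\varepsilon C\equiv-K_Y-(t-\varepsilon)C$ is effective and
big. Write its Zariski decomposition as an equality of effective
divisors
\[
N'+\varepsilon C=P_\varepsilon+N_\varepsilon.
\]
Any limit point of $P_\varepsilon$ as $\varepsilon\to0$ is a nef divisor
supported on $\Supp N'$. It is zero, since the intersection matrix of
$N'$ is negative definite. So we can fix $\varepsilon$ such that
$\Supp N'\subset\Supp N_\varepsilon$.

Let $\phi:Y\to T$ be the equivariant contraction defined by
$P_\varepsilon$. It contracts $N'$. Put $C_T=\phi_*C$. The ample divisor
$\phi_*P_\varepsilon$ equals $\delta C_T$ for some $\delta>0$. Thus
$C_T$ is an ample curve, and
\[
P_\varepsilon=\delta\,\phi^*C_T,\qquad-K_T\equiv t\,C_T.
\]
In particular, $(K_T+C_T)\cdot C_T<0$. Let $S$ be the minimal resolution
of $T$, let $h:Y\to S$ be the induced morphism, and let $C_S=h(C)$. By
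Lemma \ref{adj} the curve $C_S$ is smooth and rational, and it meets the
exceptional locus of $S\to T$ in at most three points. These points form
an invariant set, so there are none. Hence $C_T\simeq\PP^1$ lies in the
smooth locus of $T$. Put $s=C_T^2$. Then $t=1+\frac2s$ by adjunction.

Since $H^1(\OOO_T)=0$, we have $h^0(\OOO_T(C_T))=s+2$. So the polarized
surface $(T,C_T)$ has $\Delta$-genus zero. By \cite[Ch.~I, \S5]{Fu}, the
system $|C_T|$ embeds $T$ as a surface of minimal degree: a plane, the
Veronese surface, a smooth rational normal scroll, or a cone over a
rational normal curve. Since $K_T$ is proportional to $C_T$, the only
possible scroll is the quadric. By Remark \ref{classical} we conclude
that $(S,C_S)$ is a standard pair.

The divisor $h_*N'$ is exceptional over $T$, so $h_*N'=R$ by
\eqref{eqK}. Since $K_Y+tC+N'\equiv0$, we get
\[
K_Y+tC+N'=h^*(K_S+tC_S+R).
\]
As $N'\ge0$ and $R$ has multiplicity less than $1$ at every point, $h$
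is an isomorphism over $S\setminus C_S$. Let $E$ be an $h$-exceptional
curve. Its coefficient in $N'$ is $t\ord_E(C_S)-a(E)$. Since
$N'+\varepsilon C\ge P_\varepsilon=\delta h^*C_S$, this coefficient is at
least $\delta\ord_E(C_S)>0$. So $Y$ is of type I.
\end{proof}

\begin{lemma}
\label{irr}
Suppose that $Y$ is irrational, and let $C$ be the section given by
Lemma \ref{curve}. Then $Y$ is of type {\rm II} with respect to $C$. The
surface $X$ is a del Pezzo surface if and only if $P|_C\sim_\QQ0$.
\end{lemma}

\begin{proof}
Apply Construction \ref{theta} to the ruling $f:Y\to B$. Since
$\Supp\Phi$ contains no whole fiber, it can be contracted, and the
result is a projective surface $T$ with rational singularities
\cite{Ar}. Let $C_T$ be the image of $C$. By Lemma \ref{curve} the
divisor $-(K_T+C_T)\equiv C_T+\theta F$ is big. Suppose that
$\theta\le0$. Then the irreducible curve $C_T$ is big, so $C_T^2>0$ and
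$C_T$ is nef. Hence $(K_T+C_T)\cdot C_T<0$. By Lemma \ref{adj} the curve
$C\simeq B$ is rational, a contradiction. So $\theta>0$.

The curve $C$ is contracted by $\pi$. Thus $P|_C\sim_\QQ0$ if $K_X$ is
$\QQ$-Cartier. Conversely, suppose that $mP$ is integral and
$\OOO_C(mP)$ is trivial for some $m>0$. Let $Z\ge C$ be any effective
$\pi$-exceptional divisor. Since $(K_Y+Z)\cdot P=-P^2<0$, Serre duality
gives $H^2(\OOO_Y(-Z))=0$. So the map
$H^1(\OOO_B)\simeq H^1(\OOO_Y)\to H^1(\OOO_Z)$ is surjective, and hence so
is $f^*:\Pic^0(B)\to\Pic^0(Z)$.

The bundle $\OOO_Z(mP)$ has degree zero on every component of $Z$.
Therefore it is the pull-back of a line bundle on $B$. Restricting to
$C$, we see that this bundle is trivial. So $\OOO_Z(mP)$ is trivial for
all $Z$. By the theorem on formal functions, $\OOO_Y(mP)$ is the
pull-back of a line bundle on $X$. That bundle is $\OOO_X(-mK_X)$, and it
is ample by the Nakai--Moishezon criterion.
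\end{proof}

\begin{lemma}
\label{unique}
If $\lfloor N\rfloor\neq0$, then $Y$ has only one presentation of type
{\rm I} or {\rm II}. Its distinguished curve is the curve $C$ of Lemma
\ref{curve}.
\end{lemma}

\begin{proof}
Consider any presentation, and let $C'\subset Y$ be the proper transform
of its distinguished curve. It gives an effective divisor
$t'C'+D\equiv-K_Y$. For type I we have $t'=1+\frac2s$, and $D$ is the
sum of $h^*R$ and a positive combination of all $h$-exceptional curves.
For type II we have $t'=2$ and $D=\theta F+\Phi$.

The group $G$ acts non-trivially on $C'$, so it has no fixed point on
this curve. Hence no invariant component of $D$ has coefficient $1$ or
more. Since $N\le t'C'+D$, we get $C'=C$. The divisor $D$ is effective
and not big. So $t'$ is the largest number $t$ for which $-K_Y-tC$ is
pseudo-effective, and the class of $D$ does not depend on the
presentation.

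For type I the positive part of $D$ is zero, and $h$ contracts exactly
the connected components of $D$ that meet $C$. For type II the positive
part is $\theta F\not\equiv0$. It determines the fibration, and
therefore $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainAll}]
Lemmas \ref{suff}, \ref{klt}, \ref{nonklt} and \ref{irr} give (1). The
assertion (2) follows from (1), the discussion after Theorem \ref{big},
and Lemmas \ref{irr} and \ref{unique}. Lemmas \ref{klt} and \ref{unique}
give (3). The last statement follows from Proposition \ref{KV}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorAut}]
The group $\Aut(X)$ is a linear algebraic group. Suppose that it is not
solvable. If its identity component is not solvable, then it contains
$\SL_2(\CC)$ or $\PGL_2(\CC)$, and so it contains $\BI$ or $\AAA_5$.
Otherwise the group of components is not solvable. By
\cite[Lemme 5.11]{BS} some finite subgroup meets every component, and
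the last term of its derived series is a non-trivial perfect group. In
both cases Theorem \ref{MainAll} applies. The converse is clear.

Now consider the list of Theorem \ref{MainLC}. The surfaces $\PP^2$,
$\FF_0$, $\FF_1$ have infinite automorphism groups. So does $W_{s,\dd}$,
on which $\CC^*$ acts by rescaling $z$. The surfaces $S_2$, $S_3$, $S_5$
have finite automorphism groups.

Let $X=V_\dd$ or $Q_\dd$ with $\dd\ne0$. The proper transform $C_Y$ is
the only curve on $Y=S[\dd]$ with self-intersection number less than
$-2$. By \eqref{eqKY} every automorphism of $Y$ preserves the class
$h^*C$, so it descends to $S$. Thus $\Aut(X)$ is the stabilizer of $\dd$
in $\Aut(S,C)$. The latter group is $\PGL_2(\CC)$ in the case (a) and
$\PGL_2(\CC)\times\ZZ/2\ZZ$ in the case (b), where the second factor acts
trivially on $C$. The stabilizer of $\dd$ in $\PGL_2(\CC)$ is finite and
contains the maximal finite subgroup $\AAA_5$, so it equals $\AAA_5$.
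\end{proof}

We finish with two examples showing that Theorem \ref{MainAll} does
give surfaces outside the list of Theorem \ref{MainLC}.

\begin{example}
Take the standard pair (a). Blow up the orbit of length $12$ on $C$,
then the points where the exceptional divisor $E_1$ meets the proper
transform of $C$, and then the points where the new exceptional divisor
$E_2$ meets the proper transform of $E_1$. Let $E_3$ be the last
exceptional divisor. Keeping the same letters for proper transforms, we
have
\[
\Delta=\tfrac32C+\tfrac12E_1+E_2+\tfrac12E_3,\qquad
N=\tfrac97C+\tfrac13E_1+\tfrac9{14}E_2.
\]
The anticanonical model is a rational del Pezzo $\AAA_5$-surface with
$\rho(X)^G=1$ and $K_X^2=\frac17$. It has twelve points of type
$\frac13(1,1)$ and one point that is not log canonical.
\end{example}

\begin{example}
Every finite group acts faithfully on some curve $B$ of genus $g\ge2$.
The surface $Y=\PP(\OOO_B\oplus\omega_B^{\otimes2})$, with its projection
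$f$ and its negative section $C$, is of type II with $n=4g-4$. Here
$P\sim_\QQ\frac12C+f^*K_B$, so $P|_C\sim_\QQ0$. Thus every non-trivial
finite perfect group occurs in Theorem \ref{MainAll}, although only five
of them occur for rational surfaces.
\end{example}

\end{document}
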